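# Topological exodromy: a necessary and sufficient condition, and arbitrary coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a local condition on a stratified space which is necessary and sufficient for Lurie's exit-path simplicial set to classify constructible hypersheaves on every open subset. It holds for conical stratifications, their coarsenings, and Quinn's homotopically stratified sets, under the usual local contractibility assumptions. Among regular spaces satisfying it, exodromy holds for all presentable coefficients exactly when the stratification is scattered. In particular, no hypothesis on the coefficients is needed over a noetherian poset, whereas over ℕ exodromy can fail for a conical stratification and stable coefficients.

## 1. Introduction

A *stratified space* is a continuous map $s:X\to P$, where $P$ is a poset whose open sets are the upward closed sets. Its strata are $X_p=s^{-1}(p)$. A space over $X$ carries the induced stratification.

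The *standard stratification* $|\Delta^n|\to[n]$ sends $t$ to $\max\{i:t_i>0\}$. An *exit simplex* is a continuous map $|\Delta^n|\to X$ carrying each standard stratum into a stratum of $X$. Exit simplices form Lurie's simplicial set $K(X)=\operatorname{Sing}^P(X)$, which need not be an ∞-category. Let $\Pi(X)$ be the ∞-category obtained from it by functorially attaching fillers of inner horns.

We write $\mathcal S$ for the ∞-category of spaces and $\mathrm{Sh}(X)$ for **hypersheaves** of spaces. For presentable $\mathcal E$, put $\mathrm{Sh}(X;\mathcal E)=\mathrm{Sh}(X)\otimes\mathcal E$. Its full subcategory $\mathrm{Cons}(X;\mathcal E)$ consists of the hypersheaves whose pullback to each stratum is locally constant. We omit $\mathcal E$ when $\mathcal E=\mathcal S$. The exodromy functor is

$$\Psi_X:\mathrm{Fun}(\Pi(X),\mathcal E)\to \mathrm{PSh}(X;\mathcal E),\qquad (\Psi_XF)(U)=\lim_{\Pi(U)}F .$$

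We say that *exodromy holds* for $X$ and $\mathcal E$ if $\Psi_X$ is fully faithful with essential image $\mathrm{Cons}(X;\mathcal E)$.

### Previous results

* Following MacPherson and Treumann [T], Lurie [HA, A.9.3] proved exodromy for sheaves of spaces on paracompact conically stratified spaces that are locally of singular shape, with $P$ noetherian (that is, satisfying the ascending chain condition). Lejay [Le] used hypersheaves to go beyond noetherian posets.
* Porta and Teyssier [PT, Theorem 5.4.1] proved exodromy for conical stratifications with locally weakly contractible strata, provided the restrictions to strata are jointly conservative on $\mathrm{Sh}(X;\mathcal E)$. This proviso holds if $\mathcal E$ is compactly generated, or if $\mathcal E$ is stable and $P$ is noetherian.
* Haine, Porta and Teyssier [HPT2], building on Clausen and Ørsnes Jansen [CJ], showed that spaces which locally admit such a conical refinement are *exodromic*. In particular, $\mathrm{Cons}(X)\simeq\mathrm{Fun}(\Pi_\infty(X,P),\mathcal S)$. Here $\Pi_\infty(X,P)$ is defined through atomic objects of $\mathrm{Cons}(X)$, not through paths. Compactly assembled coefficients are allowed.
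* For Quinn's homotopically stratified sets [Q], Woolf [W] proved exodromy for sheaves of sets.
* Arbitrary presentable coefficients were known for trivial stratifications [HPT1]. Volpe [V] treats stable bicomplete coefficients on conically smooth spaces.

### New results

Consider the following condition.

> **(L)** For every open $U\subset X$ and $x\in U$, there are an open set $V$ with $x\in V\subset U$ and a natural transformation from the constant functor at $x$ to the functor $\iota:\Pi(V)\to\Pi(U)$ induced by the inclusion.

**Theorem A.** *For an arbitrary stratified space $X\to P$, the following are equivalent.*

1. *$X$ satisfies (L).*
2. *Exodromy with coefficients in $\mathcal S$ holds for every open subset of $X$.*

*In this case the stalk of $\Psi_XF$ at $x$ is $F(x)$, and $\Psi_X:\mathrm{Fun}(\Pi(X),\mathcal S)\to\mathrm{Sh}(X)$ preserves limits and colimits. Moreover, $\Psi$ commutes with pullback along every stratified map between spaces satisfying (L).*

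Call a stratification *scattered* if every nonempty closed subset of $X$ has a nonempty relatively open subset contained in one stratum. This holds if $P$ is noetherian. It also holds if $P$ is countable and $X$ is locally compact Hausdorff or completely metrizable (Lemma 6.2).

**Theorem B.** *Let $X$ satisfy (L).*

1. *For every presentable $\mathcal E$, the functor $\Psi_X$ is fully faithful, lands in $\mathrm{Cons}(X;\mathcal E)$, and commutes with pullbacks as above. Its essential image consists of the hypersheaves $G$ such that $\mathrm{Map}(e,G(-))$ is constructible for every $e\in\mathcal E$.*
2. *If the stratification is scattered, exodromy holds for every presentable $\mathcal E$.*
3. *For a given $\mathcal E$, exodromy holds if and only if the restrictions to strata are jointly conservative on $\mathrm{Cons}(X;\mathcal E)$. This is always so if $\mathcal E$ is compactly assembled.*
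4. *If $X$ is regular and the stratification is not scattered, exodromy fails for some stable presentable $\mathcal E$.*

**Corollary C.** *Condition (L), and hence Theorems A and B, apply in the following cases.*

1. *$X$ locally admits a conical refinement with locally weakly contractible strata.*
2. *The strata of $X$ are locally weakly contractible and tame (see §8). This includes all metrizable homotopically stratified sets with finitely many, locally weakly contractible, strata.*

*Every space satisfying (L) is exodromic in the sense of [HPT2], and $\Pi_\infty(X,P)\simeq\Pi(X)$.*

Theorem B(3) and Corollary C(1) contain [PT, Theorem 5.4.1]. The advances are these.

* Conicality is replaced by a necessary and sufficient condition. It covers spaces with no conical refinement of the above kind (Example 8.1), and gives the ∞-categorical form of Woolf's theorem.
* The abstract exit-path category of [HPT2] is presented by Lurie's simplicial set for all the spaces in Corollary C(1). By [HPT2], these include locally finite subanalytic stratifications and real algebraic stratifications.
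* Parts (2) and (4) of Theorem B are new already for conical stratifications. Part (4) shows that the stable case of Theorem 2 in the introduction of [PT], stated there for arbitrary $P$, needs an additional hypothesis (Example 7.1). Their Theorem 5.4.1 is unaffected.

**Sources of ideas.** The functor $\Psi$ comes from [HA] and [PT]. Condition (L) weakens the requirement that $x$ be initial in small neighbourhoods, which appears in [W] and [PT]. The weakening is analogous to semi-local contractibility [Se]. Our inverse to $\Psi$ is parallel transport along simplices, in the spirit of [T] and [AFR], organized by Grothendieck's device of a big site. The coefficients in Theorem B(4) are sheaves on Isbell's smallest dense sublocale [I].

## 2. Preliminaries

Besides standard ∞-category theory, we use four facts.

**(F1)** Hypersheafification $G\mapsto G^{\rm hyp}$ is an accessible left exact localization of $\mathrm{PSh}(X)$. It inverts exactly the stalkwise equivalences ([HA, A.3.9], [HPT1, §1]). Pullback $f^*$ of hypersheaves is left exact and preserves stalks. Restriction to an open subset is computed on presheaves.

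**(F2)** If $G$ is a locally constant hypersheaf on a convex subset $C$ of a Euclidean space, then $G(C)\to G_x$ is an equivalence for all $x\in C$. Indeed, by [HPT1, Proposition 3.1], $G$ inverts inclusions of weakly contractible open sets.

**(F3)** For a simplicial set $K$ with category of simplices $\Delta_{/K}$, the first-vertex map $(\Delta_{/K})^{op}\to K$ is a localization at the morphisms preserving the first vertex. This is Joyal's theorem [St, Theorem 1.3], applied to $K^{op}$. We therefore identify $\mathrm{Fun}(K,\mathcal E)$ with the $\mathcal E$-valued presheaves $F$ on $\Delta_{/K}$ for which every map $F(\sigma)\to F(\sigma(0))$ is an equivalence. As restriction along a localization is fully faithful, this identification does not change $\lim F$.

**(F4)** For presentable $\mathcal A$ and $\mathcal E$, the tensor product $\mathcal A\otimes\mathcal E$ is the ∞-category of limit-preserving functors $\mathcal E^{op}\to\mathcal A$. If $L$ has right adjoint $R$, the right adjoint of $L\otimes\mathcal E$ is postcomposition with $R$ ([HA, 4.8.1.17], [H, §1.2]).

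**Lemma 2.1.** *The functor $\Pi(X_p)\to\Pi(X)$ is fully faithful, and every endomorphism in $\Pi(X)$ is invertible.*

*Proof.* The map $K(X)\to N(P)$ extends uniquely to $\Pi(X)$. Consider a simplex $\Delta^n$ attached along an inner horn. Its fibre over $p$ is spanned by an interval in $[n]$. If this interval is not all of $[n]$, it omits $0$ or $n$, so the fibre already lies in the horn.

Hence the map of fibres $\operatorname{Sing}(X_p)=K(X)_p\to\Pi(X)_p$ is inner anodyne. Its source is a Kan complex, and its target is the full subcategory on the points of $X_p$. ∎

## 3. The local condition

In §§3–5 the coefficients are $\mathcal S$. For $F:\Pi(U)\to\mathcal S$ and $x\in U$, evaluation at $x$ defines a map

$$c_F:(\Psi_UF)_x=\operatorname*{colim}_{V\ni x}\ \lim_{\Pi(V)}F\longrightarrow F(x).$$

**Lemma 3.1.** *Let $x\in V\subset U$ and let $\alpha:\mathrm{const}_x\to\iota$ be as in (L). For $F:\Pi(U)\to\mathcal S$ there is a map $a:F(x)\to\lim_{\Pi(V)}F$ such that $\mathrm{ev}_x\circ a\simeq\mathrm{id}$, and such that $a\circ\mathrm{ev}_x$ is homotopic to the restriction $\lim_{\Pi(U)}F\to\lim_{\Pi(V)}F$.*

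*Proof.* By Lemma 2.1, $\alpha_x$ is invertible. Precomposing with its inverse, we may assume $\alpha_x\simeq\mathrm{id}$. The cone $F\alpha$ defines $a$, and the first identity follows. If $\lambda$ is the limit cone of $F$ over $\Pi(U)$, naturality gives $F\alpha\circ\lambda_x\simeq\lambda\iota$. This is the second identity. ∎

**Proposition 3.2.** *Condition (L) holds if and only if $c_F$ is an equivalence for all $U$, $F$ and $x$.*

*Proof.* Assume (L), and put $S=(\Psi_UF)_x$ and $c=c_F$. A map $g$ from a finite complex to $S$ factors through $(\Psi_UF)(U')$ for some $U'\ni x$. Applying Lemma 3.1 inside $U'$ gives $b:F(x)\to S$ with

$$cb\simeq\mathrm{id},\qquad g\simeq bcg .$$

Taking spheres for the domain of $g$ shows that $c$ is injective on $\pi_0$ and on all homotopy groups. The existence of a homotopy section $b$ shows that $c$ is surjective on $\pi_0$, and on homotopy groups at base points in the image of $b$. That image meets every component, so $c$ is an equivalence.

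Conversely, take $F=\mathrm{Map}_{\Pi(U)}(x,-)$. If $c_F$ is an equivalence, then $\lim_{\Pi(V)}F$ is nonempty for some $V\ni x$. This limit is the space of transformations $\mathrm{const}_x\to\iota$. ∎

**Lemma 3.3.** *Let $x\in V\subset U$ with $s(x)=p$. Suppose $h:V\times[0,1]\to U$ is continuous and satisfies:*

* *$h_1$ is the inclusion, and $s\circ h_t=s$ for $t>0$;*
* *$h_0(V)\subset U_p$, and $h_0:\operatorname{Sing}V\to\operatorname{Sing}U_p$ is nullhomotopic.*

*Then there is a transformation $\mathrm{const}_x\to\iota$.*

*Proof.* Let $\sigma$ be an exit $n$-simplex of $V$ and let $\theta:[n]\to[1]$ be monotone. On the $i$-th standard stratum, $|\theta|:|\Delta^n|\to[0,1]$ vanishes if $\theta(i)=0$ and is positive if $\theta(i)=1$. So $h\circ(\sigma,|\theta|)$ is an exit simplex. This defines a map $K(V)\times\Delta^1\to K(U)$, hence a transformation $h_0\to\iota$.

The functor $h_0$ factors as $K(V)\subset\operatorname{Sing}V\to\operatorname{Sing}U_p\subset K(U)$. It is therefore equivalent to the constant functor at $h_0(x)$. Finally, $t\mapsto h_t(x)$ joins $h_0(x)$ to $x$ in $U_p$. ∎

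**Lemma 3.4.**

1. *If $\sigma:|\Delta^n|\to X$ is an exit simplex, then $|\Delta^n|$ with the induced stratification satisfies (L). At the first vertex $v_0$ one can take $V=U=|\Delta^n|$.*
2. *If $X$ satisfies (L), so do its open subsets and its strata. Each point of $X_p$ then has a neighbourhood $W$ in $X_p$ such that $\Pi(W)\to\Pi(X_p)$ is equivalent to a constant functor.*

*Proof.* (1) Let $x$ lie in the $k$-th standard stratum. Choose a convex open $V\ni x$ inside $U$ meeting only standard strata of index at least $k$. Apply Lemma 3.3 to $h_t(y)=(1-t)x+ty$.

(2) The case of open subsets is clear. For strata, restrict the transformation in (L) to $\Pi(V_p)$. By Lemma 2.1 it takes values in the ∞-groupoid $\Pi(U_p)$. ∎

## 4. Parallel transport

In this section $X$ is any stratified space. We construct a functor $M:\mathrm{Cons}(X)\to\mathrm{Fun}(\Pi(X),\mathcal S)$.

**Lemma 4.1.** *Let $G$ be constructible on $D=|\Delta^n|$ for the standard stratification. Let $W\subset D$ be convex and open, and let $x\in W$ lie in the lowest stratum $D_m$ meeting $W$. Then $G(W)\to G_x$ is an equivalence. In particular $G(D)\simeq G_{v_0}$.*

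*Proof.* We use descending induction on $m$. For $m=n$ this is (F2).

Let $m<n$, and restrict $G$ to $W$. The sets $W_m$ and $W_{>m}$ are convex. Let $i$ and $j$ be their inclusions in $W$, which are closed and open respectively, and put $H=i^*j_*j^*G$. Checking on stalks gives $G\simeq i_*i^*G\times_{i_*H}j_*j^*G$. Hence

$$G(W)\simeq(i^*G)(W_m)\times_{H(W_m)}G(W_{>m}).$$

A convex open $W'\subset W$ that meets $D_m$ also meets $D_{m+1}$: move slightly towards the vertex $v_{m+1}$. By induction, $G(W_{>m})\to G(W'_{>m})$ is an equivalence. Thus $G(W_{>m})\to H_y$ is an equivalence for every $y\in W_m$.

It follows that $H$ is constant and, by (F2), that $G(W_{>m})\to H(W_m)$ is an equivalence. So $G(W)\simeq(i^*G)(W_m)\simeq G_x$, again by (F2). ∎

### A big site

Let $\mathcal T$ be the small full subcategory of $\mathrm{Top}_{/X}$ whose objects are the open subsets of $X$, of the strata of $X$, and of the exit simplices of $X$. Each point $x\in X$ is an object of $\mathcal T$, as a $0$-simplex.

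For $A\in\mathrm{PSh}(\mathcal T)$ and an object $f:T\to X$ of $\mathcal T$, let $A|_T\in\mathrm{PSh}(T)$ be the restriction to open subsets of $T$. Restriction to a point $t\in T$ gives

$$\epsilon_t:(A|_T)_t\to A(f(t)).$$

Call $A$ *continuous* if all $\epsilon_t$ are equivalences. Call $A\to B$ a *local equivalence* if each $A|_T\to B|_T$ is a stalkwise equivalence.

Since $A(x)$ is itself a stalk, continuity is invariant under local equivalences. A map between continuous presheaves is a local equivalence if and only if $A(x)\to B(x)$ is an equivalence for all $x\in X$.

Let $\mathrm{Sh}(\mathcal T)$ consist of the $A$ for which every $A|_T$ is a hypersheaf.

**Lemma 4.2.** *The subcategory $\mathrm{Sh}(\mathcal T)$ is an accessible localization of $\mathrm{PSh}(\mathcal T)$, and the unit $A\to A^+$ is a local equivalence. Thus $A^+|_T\simeq(A|_T)^{\rm hyp}$.*

*Proof.* Let $\ell_T$ be left adjoint to $A\mapsto A|_T$. For $B\in\mathrm{PSh}(T)$ and $t'\in T'\in\mathcal T$, we have

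$$((\ell_TB)|_{T'})_{t'}\simeq\coprod_g B_{g(t')},$$

where $g$ ranges over the germs at $t'$ of maps from $T'$ to $T$ over $X$. Indeed, both sides preserve colimits in $B$, and they agree naturally on representables. So $\ell_T$ sends stalkwise equivalences to local equivalences.

For each $T$, choose a set of stalkwise equivalences whose local objects are the hypersheaves on $T$. The images of these sets under the $\ell_T$ form a set of local equivalences whose local objects are exactly $\mathrm{Sh}(\mathcal T)$. Local equivalences form a strongly saturated class, because stalks preserve colimits. Now apply [HTT, 5.5.4.15]. ∎

For $G\in\mathrm{PSh}(X)$, put $G^\sharp=(\ell_XG)^+$. We have $(\ell_XG)(T)=\operatorname{colim}_{U\supset f(T)}G(U)$. Therefore $G^\sharp$ is continuous, and

$$G^\sharp|_T\simeq f^*(G^{\rm hyp}),\qquad G^\sharp\simeq(G^{\rm hyp})^\sharp .$$

If $A$ is continuous, the counit $\ell_X(A|_X)\to A$ is an equivalence at each point $x$, hence a local equivalence. So

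$$(A|_X)^\sharp\simeq A^+\qquad\text{for continuous }A.\tag{4.1}$$

Let $u:\Delta_{/K(X)}\to\mathcal T$ send an exit simplex to the corresponding space over $X$. Let $u^*\dashv u_*$ denote restriction and right Kan extension of presheaves. Since $\mathcal T$ is full in $\mathrm{Top}_{/X}$, the comma category $u/T$ is $\Delta_{/K(T)}$. For $F:\Pi(X)\to\mathcal S$, fact (F3) gives

$$(u_*F)(T)\simeq\lim_{\Pi(T)}F,\qquad (u_*F)|_T\simeq\Psi_T(F|_{\Pi(T)}).\tag{4.2}$$

The counit $u^*u_*F\to F$ is an equivalence on $0$-simplices. It identifies the maps $\epsilon_t$ of $u_*F$ with the maps $c$ of §3.

For $G\in\mathrm{Cons}(X)$, define

$$MG=u^*G^\sharp,\qquad\text{so that}\qquad MG(\sigma)=(\sigma^*G)(|\Delta^n|).$$

The pullback $\sigma^*G$ is constructible for the standard stratification. By Lemma 4.1 and (F3), $MG$ is a functor $\Pi(X)\to\mathcal S$.

Restricting the unit $G^\sharp\to u_*u^*G^\sharp$ to $X$ gives a natural map $\eta_G:G\to\Psi_XMG$. By the triangle identity, $c_{MG}\circ(\eta_G)_x$ is the map $\epsilon_x$ of $G^\sharp$. Hence

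$$c_{MG}\circ(\eta_G)_x:G_x\to MG(x)\quad\text{is an equivalence.}\tag{4.3}$$

## 5. Proof of Theorem A

### Sufficiency

Assume (L), and put $\Psi'F=(\Psi F)^{\rm hyp}$. By Proposition 3.2, $(\Psi'F)_x\simeq F(x)$.

*Step 1: pullback and constructibility.* Let $f:Y\to X$ be a stratified map between spaces satisfying (L), possibly over different posets. Restriction along $\Pi(f^{-1}U)\to\Pi(U)$ gives a natural map

$$f^*\Psi'_XF\to\Psi'_Y(F\circ\Pi(f)).\tag{5.1}$$

It is compatible with evaluation at points, so it is an equivalence on stalks, hence an equivalence.

Applied to the map to a point, (5.1) shows that $\Psi'$ sends constant functors to constant hypersheaves. Applied to the sets $W$ of Lemma 3.4(2), it then shows that $\Psi'_XF$ is constructible.

*Step 2: $\Psi'M\simeq\mathrm{id}$.* By (4.3) and Proposition 3.2, $\eta_G$ is a stalkwise equivalence. So $G\simeq\Psi'MG$, naturally in $G$.

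*Step 3: $M\Psi'\simeq\mathrm{id}$.* Let $A=u_*F$. Every object of $\mathcal T$ satisfies (L) by Lemma 3.4, so $A$ is continuous by (4.2) and Proposition 3.2. By (4.1) we obtain a zigzag, natural in $F$:

$$M\Psi'F\simeq u^*A^+\longleftarrow u^*A\longrightarrow F .$$

Both arrows are equivalences on $0$-simplices. It suffices to show that all three terms invert the inclusion of the first vertex of each simplex. We know this for the outer terms. For the middle term it says that

$$\lim_{\Pi(|\Delta^n|)}F\to F(\sigma(v_0))$$

is an equivalence. This is Lemma 3.1 with $V=U=|\Delta^n|$, which Lemma 3.4(1) allows.

Thus $\Psi':\mathrm{Fun}(\Pi(X),\mathcal S)\to\mathrm{Cons}(X)$ is an equivalence.

*Step 4: $\Psi F$ is already a hypersheaf.* Both $\Psi$ and $\Psi'$ preserve the terminal object $1$. Since $\Psi'$ is fully faithful, the composite

$$\mathrm{Map}(1,F)\to\mathrm{Map}(1,\Psi F)=(\Psi F)(X)\to(\Psi'F)(X)$$

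is an equivalence. The first arrow is the canonical equivalence $\mathrm{Map}(1,F)\simeq\lim F$, so the second is an equivalence too. The same argument applies to each open $U\subset X$, since $\Psi$ and hypersheafification commute with restriction to $U$. So $\Psi=\Psi'$.

This proves exodromy for $X$, and likewise for its open subsets. The functor $\Psi$ preserves limits by its definition and colimits by the stalk formula. Compatibility with pullback is (5.1).

### Necessity

Suppose exodromy holds for $U$, and fix $x\in U$. By full faithfulness of $\Psi=\Psi_U$, we have $\eta_{\Psi F}=\Psi(\theta_F)$ for a natural transformation $\theta_F:F\to M\Psi F$. Naturality of $c$ gives

$$\theta_F(x)\circ c_F\simeq c_{M\Psi F}\circ(\eta_{\Psi F})_x .$$

The right side is an equivalence by (4.3). Hence $c_F$ has a left inverse $d_F$, natural in $F$.

By the Yoneda lemma, the natural endomorphism $c_Fd_F$ of $F(x)$ is induced by an endomorphism of $x$ in $\Pi(U)$. This is invertible by Lemma 2.1. So $c_F$ is an equivalence. As this holds for all $U$, $F$ and $x$, Proposition 3.2 gives (L). ∎

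## 6. Arbitrary coefficients

Throughout this section $X$ satisfies (L). For $G\in\mathcal A\otimes\mathcal E$ and $e\in\mathcal E$, write $G^e\in\mathcal A$ for the value at $e$ under (F4). For hypersheaves and for functors, $G^e=\mathrm{Map}(e,G(-))$.

**Lemma 6.1.** *Let $L:\mathcal A\to\mathcal B$ be a colimit-preserving functor of presentable ∞-categories, and let $G\in\mathcal A\otimes\mathcal E$. If the functor $e\mapsto L(G^e)$ on $\mathcal E^{op}$ preserves limits, then the canonical maps $L(G^e)\to((L\otimes\mathcal E)G)^e$ are equivalences.*

*Proof.* Let $R$ be right adjoint to $L$. Postcomposition with $L$ is left adjoint to postcomposition with $R$ on all functors out of $\mathcal E^{op}$. If $L\circ G$ lies in the full subcategory $\mathcal B\otimes\mathcal E$, it therefore has the universal property of $(L\otimes\mathcal E)G$ given by (F4). ∎

**Proof of Theorem B(1).** The space-valued functor $\Psi$ preserves limits and colimits. By Lemma 6.1, $\Psi\otimes\mathcal E$ is postcomposition with $\Psi$. It thus coincides with the $\mathcal E$-valued functor of §1, and $(\Psi F)^e=\Psi(F^e)$.

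Since the space-valued $\Psi$ is fully faithful and preserves limits, postcomposition with it is fully faithful. Its essential image consists of the limit-preserving functors $\mathcal E^{op}\to\mathrm{Sh}(X)$ with values in $\mathrm{Cons}(X)$.

Tensoring (5.1) with $\mathcal E$ gives compatibility with pullback. As in Step 1, $\Psi$ sends the constant functor at any object to the corresponding constant hypersheaf, and every $\Psi F$ is constructible. ∎

In particular:

$$\text{on a space satisfying (L), if $G$ is locally constant then so is each $G^e$.}\tag{6.1}$$

**Lemma 6.2.** *A stratification is scattered if $P$ is noetherian, or if $P$ is countable and every closed subset of $X$ is a Baire space. If it is not scattered, there is a nonempty closed $C\subset X$ in which every $C\cap X_p$ is nowhere dense.*

*Proof.* Let $C$ be closed and nonempty. If $p$ is maximal in $s(C)$, then $C\cap X_p=C\cap X_{\ge p}$ is open in $C$. This settles the noetherian case.

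In general $C\cap X_p$ is locally closed, that is, open and dense in its closure. So if it has empty interior in $C$, it is nowhere dense in $C$. This proves the last assertion, and the Baire case follows from it. ∎

For general $\mathcal E$, pullback need not commute with $G\mapsto G^e$. The next lemma supplies this commutation where we need it.

**Lemma 6.3.** *Let $i:Z\to X$ be the inclusion of a closed stratum. Let $\mathcal C\subset\mathrm{Sh}(X)$ consist of the hypersheaves that are constructible on $X\smallsetminus Z$, with no condition along $Z$. Then $\mathcal C$ is closed under limits, and $i^*:\mathcal C\to\mathrm{Sh}(Z)$ preserves all small limits.*

*Proof.* The first claim follows from Theorem A for $X\smallsetminus Z$. For the second, we must show that $G\mapsto(i^*G)(W)$ preserves limits for each open $W\subset Z$. Replacing $X$ by its open subset $W\cup(X\smallsetminus Z)$, we may assume $W=Z$. We show that the functor is then corepresentable.

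The functor $k:\Pi(Z)\to\Pi(X)$ is fully faithful. Put $J=\Psi_X(k_!1)$, where $k_!$ is left Kan extension. By (5.1), $i^*J\simeq1$. Consider

$$\beta_G:\mathrm{Map}(J,G)\to\mathrm{Map}(J,i_*i^*G)\simeq(i^*G)(Z).$$

If $G=\Psi F$ is constructible, Theorem A identifies $\beta_G$ with the adjunction equivalence $\mathrm{Map}(k_!1,F)\simeq\mathrm{Map}(1,k^*F)$.

Now let $G\in\mathcal C$. A point of $(i^*G)(Z)$ is a map $z:1\to i_*i^*G$. The fibre of $\beta_G$ over $z$ is $\mathrm{Map}(J,G')$, where

$$G'=G\times_{i_*i^*G}1 .$$

We have $i^*G'\simeq1$, and $G'$ agrees with $G$ on $X\smallsetminus Z$. So $G'$ is constructible, and the previous paragraph gives $\mathrm{Map}(J,G')\simeq(i^*G')(Z)\simeq *$. Hence $\beta_G$ is an equivalence. ∎

**Proof of Theorem B(2).** Let $G\in\mathrm{Cons}(X;\mathcal E)$. Constructibility is local, so there is a largest open set $\Omega$ on which all the $G^e$ are constructible. By part (1), it suffices to show $\Omega=X$.

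Otherwise, scatteredness gives an open set $N$ and $p\in P$ with $\emptyset\ne N\smallsetminus\Omega\subset X_p$. Replace $N$ by $N\cap X_{\ge p}$. Then $Z=N_p$ is a closed stratum of $N$, and $N\smallsetminus Z\subset\Omega$. Restrict $G$ to $N$ and let $i:Z\to N$ be the inclusion.

Every $G^e$ lies in the category $\mathcal C$ of Lemma 6.3 for $N$. Hence $e\mapsto i^*(G^e)$ preserves limits, and Lemma 6.1 gives

$$i^*(G^e)\simeq(i^*G)^e .$$

The right side is locally constant by (6.1). So every $G^e$ is constructible on $N$, contradicting $N\not\subset\Omega$. ∎

**Proof of Theorem B(3).** If exodromy holds, the restrictions to strata are jointly conservative, because equivalences of functors are detected objectwise.

For the converse, let $G\in\mathrm{Cons}(X;\mathcal E)$. It suffices to construct a map $G\to\Psi F$ that becomes an equivalence on every stratum.

By Lemma 4.2, the restrictions $\mathrm{Sh}(\mathcal T)\to\mathrm{Sh}(T)$ preserve limits and colimits. The functor $(-)^\sharp:\mathrm{Sh}(X)\to\mathrm{Sh}(\mathcal T)$ is a left adjoint. Tensoring with $\mathcal E$, we obtain an $\mathcal E$-valued presheaf $A=G^\sharp$ on $\mathcal T$ for which the canonical maps $f^*G\to A|_T$ and $(A|_T)_t\to A(f(t))$ are equivalences.

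Let $T$ be a stratum or an exit simplex. It satisfies (L) and has finitely many nonempty strata. By part (2), $A|_T\simeq\Psi_TF'$ for some $F'$. So $A^e|_T$ is constructible, with stalk $\mathrm{Map}(e,F'(t))$ at $t$. This expression preserves limits in $e$, so by Lemma 6.1, $\mathrm{Map}(e,-)$ commutes with the stalks of $A|_T$. Consequently the maps $\epsilon_t$ of $A^e$ are equivalences for all $t\in T$.

Taking $T$ to be a simplex and applying Lemma 4.1 to each $A^e|_T$, we see that $F=u^*A$ is a functor $\Pi(X)\to\mathcal E$. Consider the unit

$$\theta:A\to B=u_*F .$$

It is an equivalence at each point $x$. For $t$ in a stratum $X_p$, the maps $\epsilon_t$ of both $A^e$ and $B^e$ on the object $X_p$ are equivalences. So $\theta^e|_{X_p}$ is a stalkwise equivalence of hypersheaves for every $e$, and $\theta|_{X_p}$ is an equivalence.

The canonical maps $i_p^*(A|_X)\to A|_{X_p}$ and $i_p^*(B|_X)\to B|_{X_p}$ are equivalences, the first by construction and the second by part (1). Hence $\theta|_X:G\to\Psi F$ is the required map.

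Finally, we recall why stalks are jointly conservative on $\mathrm{Sh}(X;\mathcal E)$ for compactly assembled $\mathcal E$. If $\mathcal E$ is compactly generated, this follows from (F1), since $G\mapsto G^e$ commutes with stalks for compact $e$. The property passes to retracts in $\mathrm{Pr}^L$, since change of coefficients commutes with pullback. Every compactly assembled ∞-category is such a retract (see [H, §2.1]). ∎

## 7. Scatteredness is necessary

**Proof of Theorem B(4).** By Lemma 6.2, choose a nonempty closed $C\subset X$ in which every $C\cap X_p$ is nowhere dense. We construct $\mathcal E$ and a nonzero $G\in\mathrm{Sh}(X;\mathcal E)$ whose pullback to every stratum is zero. Such a $G$ is constructible, so exodromy fails by part (3).

*The coefficients.* Let $\mathcal E\subset\mathrm{Sh}(C;\mathrm{Sp})$ consist of the hypersheaves of spectra $A$ such that $A(V)\to A(V')$ is an equivalence whenever $V'$ is a dense open subset of $V$. These are the local objects for a set of maps closed under shifts. So $\mathcal E$ is presentable and stable, and its limits are computed sectionwise.

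This category is nonzero. Let $RO(V)$ be the Boolean ring of regular open subsets of $V$. Under intersection with smaller opens, $RO$ is a sheaf of $\mathbb F_2$-vector spaces on $C$. It is flasque: a regular open subset of $V'\subset V$ extends to the interior of its closure in $V$. If $V'$ is dense, this extension is unique. Flasque sheaves are acyclic, so the Eilenberg–Mac Lane spectra of the groups $RO(V)$ form a hypersheaf $A_0\in\mathcal E$. It is nonzero because $C\neq\emptyset$.

For $V\subset C$ open, define $\rho_V:\mathcal E\to\mathcal E$ by $\rho_VA=A(V\cap-)$. The disjoint union of $V$ and $C\smallsetminus\overline V$ is dense in $C$, so

$$\mathrm{id}_{\mathcal E}\simeq\rho_V\oplus\rho_{C\smallsetminus\overline V}.$$

Thus $\rho_V$ preserves limits and colimits. For any space $T$, postcomposition with $\rho_V$ therefore preserves hypersheaves and equals $\mathrm{Sh}(T)\otimes\rho_V$. In particular it commutes with pullbacks.

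*The hypersheaf.* For $U\subset X$ open, put

$$G(U)=\rho_{U\cap C}A_0\in\mathcal E .$$

For each open $W\subset C$, the presheaf $U\mapsto G(U)(W)=A_0(U\cap W)$ is the pushforward of a hypersheaf. Since limits in $\mathcal E$ are sectionwise, $G$ is a hypersheaf. Also $G(X)=A_0\ne0$.

Fix $p$, and let $V\subset C$ be open with $\overline V\cap X_p=\emptyset$. Then $\rho_V\circ G$ vanishes on the open set $X\smallsetminus\overline V$, which contains $X_p$. Hence

$$\rho_V\circ i_p^*G\simeq i_p^*(\rho_V\circ G)\simeq0 .$$

So each value $B\in\mathcal E$ of $i_p^*G$ vanishes on all such $V$. By regularity, these $V$ cover $O=C\smallsetminus\overline{C\cap X_p}$, and therefore $B|_O=0$. As $O$ is dense, $B(W)\simeq B(W\cap O)=0$ for all $W$. Thus $i_p^*G=0$. ∎

**Example 7.1.** Let $X$ be the space of finitely supported real sequences $(x_1,x_2,\dots)$ with the Euclidean norm. Define $s:X\to\mathbb N$ by $s(x)=\max\{n:x_n\ne0\}$ and $s(0)=0$. The strata are $\{0\}$ and the manifolds $\mathbb R^n\smallsetminus\mathbb R^{n-1}$.

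Let $Y_n$ be the unit sphere in the subspace where the first $n$ coordinates vanish. That subspace is the cone $C(Y_n)$, with the cone topology of [HA] and [PT]. Thus $X\cong C(Y_0)$, and for $n\geq1$ the open set $\{x_n\ne0\}$ is $X_n\times C(Y_n)$. So the stratification is conical.

The space is metrizable and every stratum has empty interior. By Theorem B(4), exodromy fails for some stable presentable $\mathcal E$.

**Remark 7.2.** Regularity cannot simply be dropped from Theorem B(4). The identity stratification of the poset $\mathbb N$ satisfies (L) and is not scattered. Every hypersheaf on it is constructible, so exodromy holds for all $\mathcal E$ by Theorem B(1).

## 8. Proof of Corollary C

(1) Condition (L) is local, so we may assume that $X$ has a conical refinement with locally weakly contractible strata. Every neighbourhood $U$ of a point $x$ contains a chart $V=Z\times C_\varepsilon(Y)$ at $x$ for the refinement, with $Z$ weakly contractible. Let $h_t$ multiply the cone coordinate by $t$. For $t>0$ it preserves the refined strata, hence the given ones. The map $h_0$ factors through $Z$, which lies in the stratum of $x$. So Lemma 3.3 applies.

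(2) A stratum $X_p$ is *tame* if there are a neighbourhood $N$ of $X_p$ and a homotopy $h:N\times[0,1]\to X$, fixing $X_p$ pointwise, such that $h_1$ is the inclusion, $h_0(N)\subset X_p$, and $s\circ h_t=s$ for $t>0$. The strata of a metrizable homotopically stratified set with finitely many strata are tame in this sense ([Q, Proposition 3.2]; see also [W, proof of Lemma 4.1]).

Given $x\in U_p$, choose a weakly contractible open neighbourhood $W$ of $x$ in $U_p$. Since $h$ fixes $x$ and $[0,1]$ is compact, there is an open $V\ni x$ with $h(V\times[0,1])\subset U$ and $h_0(V)\subset W$. Again Lemma 3.3 applies.

It remains to compare with [HPT2]. There, $X$ is called exodromic if:

* $\mathrm{Cons}(X)$ is atomically generated;
* it is closed under limits and colimits in $\mathrm{Sh}(X)$;
* $s^*:\mathrm{Fun}(P,\mathcal S)\to\mathrm{Cons}(X)$ preserves limits.

Under (L), the first two conditions follow from Theorem A. The third holds because stalks on $\mathrm{Cons}(X)$ preserve and jointly detect limits, and $(s^*F)_x=F(s(x))$.

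By definition, $\Pi_\infty(X,P)$ is the opposite of the category of atomic objects of $\mathrm{Cons}(X)\simeq\mathrm{Fun}(\Pi(X),\mathcal S)$. These are the retracts of corepresentable functors [HTT, 5.1.6.8]. By Lemma 2.1, every such retract is corepresentable. Hence $\Pi_\infty(X,P)\simeq\Pi(X)$. ∎

**Example 8.1.** Consider the compact plane set

$$X=([0,1]\times\{0\})\ \cup\ \bigcup_{n\ge1}\{1/n\}\times[0,1/n],$$

stratified by the horizontal segment and its complement. Both strata are locally contractible. The open stratum is trivially tame, and the segment is tame by $h_t(a,b)=(a,tb)$. So exodromy holds for every presentable $\mathcal E$.

No neighbourhood of the origin has a conical refinement with locally weakly contractible strata. Suppose $Z\times C(Y)$ were a chart at the origin. Then $Z$ lies in the segment, so $Y\ne\emptyset$. Since $X$ contains no disc, $Z$ contains no arc. Being locally path connected, $Z$ is discrete, and we may take it to be a point. A punctured neighbourhood of the origin is then homeomorphic to $Y\times\mathbb R$. It contains a branch point $(1/n,0)$, and translation along $\mathbb R$ produces uncountably many branch points. But $X$ has only countably many.
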